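\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,mathtools}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Rn}{{\R}^n}
\newcommand{\E}{\mathrm{E}}
\newcommand{\oa}{\otimes_{\A}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{n-1}}
\newcommand{\hn}{\mathcal{H}^{n-1}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Mnn}{\mathbb{M}^{n\times n}_{sym}}
\newcommand{\dod}{\partial_D\Omega}
\newcommand{\don}{\partial_N\Omega}
\newcommand{\dom}{\partial\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
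\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cohesive energies with an activation threshold: a direct proof]{A direct proof of the phase-field approximation of cohesive fracture energies with an activation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chambolle and Crismale identified the $\Gamma$-limit of Ambrosio--Tortorelli functionals in which the stiffness degenerates at different rates in $\A u$ and in $e(u)-\A u$, where $\A$ is $\C$-elliptic. We give a simpler proof of their theorem, which uses neither the space $GSBD$ nor any density theorem for functions with jumps. The lower bound follows from slicing and an estimate on second differences. The recovery sequence is built directly for an arbitrary $SBD^p$ displacement. The geometric assumption on the Dirichlet boundary turns out to be unnecessary.
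\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In variational models of fracture the displacement $u\colon\Omega\subset\Rn\to\Rn$ may jump across an unknown hypersurface, and the energy adds an elastic term to a term carried by the jump set $J_u$ \cite{FM}. Following Ambrosio and Tortorelli \cite{AT}, one often replaces such an energy by an elliptic functional of $u$ and of a phase field $v$, which falls from $1$ to $0$ in a layer of width $\e$ around the crack. The replacement is justified by $\Gamma$-convergence.

For a bulk energy with $p$-growth in the linearised strain $e(u)$, the limit depends on the stiffness left where $v=0$. If this is $o(\e^{p-1})$, one finds Griffith's energy, in which a crack pays for its area \cite{Cha,CC19}. If it equals $\e^{p-1}$, the crack pays for its opening as well. This was shown for $p=2$ by Focardi and Iurlano \cite{FI}, with an upper bound for bounded displacements that Crismale \cite{Cri} extended to all of $SBD^2$. For cohesive limits without an area term see \cite{CFI16,ACF,Col}. Chambolle and Crismale \cite{CC} combined the two regimes, so that only a part of the strain, such as its deviator, contributes to the cost of opening. Their theorem is the subject of this note.

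Let $n\ge2$ and let $\Omega\subset\Rn$ be a bounded open Lipschitz set, with
\begin{equation}\label{eq:bdry}
\dod,\ \don\subset\dom\ \text{ disjoint and relatively open},\qquad \hn\big(\dom\sm(\dod\cup\don)\big)=0 .
\end{equation}
Given a linear map $A\colon\Mnn\to\Mnn$, write $\A u:=A(e(u))$ and $w\oa z:=A(w\odot z)$, where $\odot$ is the symmetrised tensor product. The operator $\A$ is \emph{$\C$-elliptic} if $w\oa z\ne0$ for all nonzero $w,z\in\C^n$, and \emph{$\R$-elliptic} if this holds for real vectors. Let $p>1$ and let $f\colon\Mnn\to[0,\infty)$ be convex, with
\begin{equation}\label{eq:f}
\begin{gathered}
f(0)=0,\qquad c(|\xi|^p-1)\le f(\xi)\le C(|\xi|^p+1),\\
\lim_{s\to\pm\infty}|s|^{-p}f(s\xi)=\tilde f(\xi)\quad\text{uniformly for }|\xi|=1 .
\end{gathered}
\end{equation}
Then $|\xi|_f:=\tilde f(\xi)^{1/p}$ is a norm, and
\begin{equation}\label{eq:asym}
f(\xi)^{1/p}=|\xi|_f+o(|\xi|)\qquad\text{as }|\xi|\to\infty .
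\end{equation}
The function $W(\xi):=f(A\xi)+f(\xi-A\xi)$ is convex, vanishes at $0$, and has $p$-growth from above and from below.

Fix $u_0\in W^{1,p}(\Rn;\Rn)$, $q>1$, $\gamma>0$, numbers $\eta_\e>0$ with $\eta_\e/\e^{p-1}\to0$, and a nonincreasing $\psi\in C([0,1])$ which vanishes exactly at $1$. For $u\in W^{1,p}(\Omega;\Rn)$ and $v\in W^{1,q}(\Omega;[0,1])$ with traces $u_0$ and $1$ on $\dod$, set
\[
D_\e(u,v):=\int_\Omega\Big[(v+\e^{p-1})f(\A u)+(v+\eta_\e)f(e(u)-\A u)+\frac{\psi(v)}\e+\gamma\e^{q-1}|\nabla v|^q\Big]\dx .
\]
For $u\in SBD^p(\Omega)$ and $v=1$ a.e., set
\begin{align*}
D(u,v):=\int_\Omega W(e(u))\dx&+\int_{J_u}\big[a+b\,|[u]\oa\nu_u|_f\big]\dH\\
&+\int_{\dod\cap\{\tr(u-u_0)\ne0\}}\big[a+b\,|\tr(u-u_0)\oa\nu_{\dom}|_f\big]\dH,
\end{align*}
where, with $p'$ and $q'$ the conjugate exponents,
\[
a:=2(q')^{1/q'}(\gamma q)^{1/q}\int_0^1\psi^{1/q'},\qquad b:=p^{1/p}(p')^{1/p'}\psi(0)^{1/p'} .
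\]
Both functionals equal $+\infty$ on all other measurable pairs.

\begin{theorem}\label{thm:main}
Let $\A$ be $\C$-elliptic. Then $D_\e$ $\Gamma$-converges to $D$ as $\e\to0$, with respect to convergence in measure of $u$ and $v$. If $\e<1$ and $D_\e(u,v)\le M$, then
\begin{equation}\label{eq:sublevel}
\int_\Omega|\A u|\dx\le C_M,\qquad \tr u=\tr u_0\ \text{ on }\dod,\qquad\int_\Omega\psi(v)\dx\le M\e .
\end{equation}
If $\hn(\dod\cap\partial\Omega_j)>0$ for every connected component $\Omega_j$ of $\Omega$, then every sequence of quasi-minimisers of $D_\e$ has a subsequence converging to a minimiser of $D$. The convergence holds in $L^r(\Omega;\Rn)$ for all $1\le r<\frac n{n-1}$ for $u$, and in measure for $v$.
\end{theorem}

This is \cite[Theorem~1.1]{CC}, with two differences. There it is also assumed that small contractions about some point map $\dod$ into $\Omega$, and that $\dod$ and $\don$ have the same relative boundary; we need neither condition. Moreover, the arXiv version of \cite{CC} prints $\psi(0)^{1/p}$ in the definition of $b$. This is a misprint: Young's inequality gives the exponent $1/p'$, as it does in Section~3 of that paper.

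To our knowledge, the proof in \cite{CC} is the only one available. Its lower bound uses the compactness theorem in $GSBD$ \cite{DM}, one blow-up argument to show that the limit is in $SBD$, and another to estimate the cohesive term. Its upper bound uses the density theorem of \cite{Cri}, which depends on the Korn--Poincar\'e inequality for functions with small jump set \cite{CCF}. It then needs the approximation results of \cite{CT,DFP}, and a modification of the proof in \cite{Cri} to preserve the boundary datum. None of these ingredients appears below. Apart from textbook material, we quote only the slicing and trace theorems in $BD$, the classical Korn inequalities, and two representation formulas for elliptic operators. They are all stated in Section~\ref{sec:prel}.

For the lower bound (Section~\ref{sec:inf}), the usual one-dimensional argument shows that the slices of the limit $u$ are piecewise $W^{1,p}$. The difficulty is to bound their jumps, because $\A u$ cannot be sliced. However, ellipticity bounds the \emph{second differences} of $u$ in $L^1$, and these can be sliced. Fatou's lemma then gives $u\in SBD$. The cohesive term comes from the lower semicontinuity of a total variation.

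For the upper bound (Section~\ref{sec:sup}), we write $u=u_0+w+z$, where $w$ is an explicit function carrying almost all of the jump. The remainder $z$ may still jump on the whole crack, but with small amplitude. We interpolate $z$ on a mesh of size comparable to $\e$, and average the interpolant over balls of variable radius. The errors then fall either in the layer where $v$ vanishes anyway, or in a set on which it is cheap to put $v=0$. In particular the crack is never flattened, and $u$ is never reflected across it. A deformation of size $\e$, harmless by Korn's inequality, enforces the boundary conditions.

Several of the devices have a history. The slicing argument and the one-dimensional profiles are those of \cite{AT,FI,CC}. Interpolation on a randomly translated grid was introduced in $SBD$ by Chambolle \cite{Cha}. We use the simplicial version of Conti, Focardi and Iurlano \cite{CFI19}, which is the closest precedent for Step~1 of Proposition~\ref{prop:rem}; see also \cite{CC25}. Functions with a prescribed jump serve as correctors in \cite{DFP}. The averaging step is a Lipschitz truncation in the spirit of \cite{AF}. Variable radii were used for truncation by M\"uller \cite{Mul}, and identities such as \eqref{eq:radial} go back to Kohn \cite{Kohn}. Lemma~\ref{lem:second} is a standard Besov estimate for potentials of measures. What we contribute is its use on slices, and the treatment of the remainder at the scale of the phase field.

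\section{Notation and preliminary results}\label{sec:prel}

We write $(F)_r:=\{x:\dist(x,F)<r\}$, and $\chi_F$ for the indicator function of $F$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\medskip
\paragraph{\bf $BD$ functions.}
A function $u\in L^1(U;\Rn)$ is in $SBD(U)$ if its distributional symmetric gradient is a finite measure of the form
\[
\E u=e(u)\,\Ln+[u]\odot\nu_u\,\hn\mres J_u .
\]
It is in $SBD^p(U)$ if moreover $e(u)\in L^p$ and $\hn(J_u)<\infty$. The jump set $J_u$ is countably rectifiable. For $\xi\in\Sn$ and $y\in\xi^\perp$, put $U^\xi_y:=\{t:y+t\xi\in U\}$ and $\widehat u^\xi_y(t):=u(y+t\xi)\cdot\xi$.

\begin{proposition}[{\cite[Propositions~3.2 and 4.7, Theorem~4.5]{ACDM}}]\label{prop:slice}
A function $u\in L^1(U;\Rn)$ is in $SBD(U)$ if and only if, for every $\xi\in\Sn$, almost every slice $\widehat u^\xi_y$ is in $SBV(U^\xi_y)$ and $\int_{\xi^\perp}|\mathrm D\widehat u^\xi_y|(U^\xi_y)\dd y<\infty$. In that case, for a.e.\ $y$, the absolutely continuous part of $\mathrm D\widehat u^\xi_y$ has density $e(u)\xi\cdot\xi$. The slice jumps exactly where the line meets $J^\xi_u:=\{x\in J_u:[u](x)\cdot\xi\ne0\}$, and its jumps have size $|[u]\cdot\xi|$.
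\end{proposition}

For Borel sets $B\subset J_u$ and Borel functions $g\ge0$, the area formula reads
\begin{equation}\label{eq:area}
\int_{\xi^\perp}\sum_{t\in B^\xi_y}g(y+t\xi)\dd y=\int_Bg\,|\nu_u\cdot\xi|\dH .
\end{equation}
Every $u\in SBD(\Omega)$ has a trace in $L^1(\dom;\Rn)$. Its extension by $u_0$ is locally $SBD$, and the jump of the extension on $\dom$ is $\tr(u-u_0)$ \cite{Tem,Bab}.

We need two classical inequalities for Lipschitz maps $w$. Korn's inequality states that $\|\nabla w\|_{L^p(\Rn)}\le C\|e(w)\|_{L^p(\Rn)}$ if $w$ has compact support. The Korn--Poincar\'e inequality \cite{Tem} states that $\|w-\pi\|_{L^1(B)}\le Cr\|e(w)\|_{L^1(B)}$ on a ball $B$ of radius $r$, for a suitable affine map $\pi$. Since all norms on affine maps are equivalent, it follows that
\begin{equation}\label{eq:KP}
\fint_B|w|\le C_\Lambda\,r\fint_B|e(w)|\qquad\text{if $w=0$ on a ball of radius $r/\Lambda$ contained in $B$}.
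\end{equation}

\medskip
\paragraph{\bf Elliptic operators.}
If $\A$ is $\R$-elliptic, then $|w\oa z|\ge c|w||z|$ on $\Rn\times\Rn$. We use the following formulas, both recalled in \cite[Section~2]{GR}.
\begin{itemize}
\item[(R1)] \cite[Lemma~2.1]{BVS} If $\A$ is $\R$-elliptic, there is a kernel $\mathcal K$, smooth on $\Rn\sm\{0\}$ and homogeneous of degree $1-n$, such that $u=\mathcal K*\A u$ for all $u\in C^\infty_c(\Rn;\Rn)$.
\item[(R2)] \cite{Smi}, \cite[Theorem~4]{Kal} Let $\A$ be $\C$-elliptic, and let $U$ be a bounded domain, star-shaped with respect to a ball. There is a kernel $\mathcal K_U$, smooth off the diagonal of $\Rn\times\Rn$, with $|\mathcal K_U(x,y)|\le C|x-y|^{1-n}$, such that $u-\int_U\mathcal K_U(\cdot,y)\A u(y)\dd y$ is a polynomial of degree bounded in terms of $\A$. This holds for $u\in C^\infty(\overline U;\Rn)$, and hence for $u\in W^{1,1}(U;\Rn)$.
\end{itemize}

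\begin{lemma}\label{lem:comp}
Let $\A$ be $\C$-elliptic, and let $U$ be a connected finite union of bounded domains, each star-shaped with respect to a ball. Suppose that $u_k\in W^{1,1}(U;\Rn)$, that $\A u_k$ is bounded in $L^1(U)$, and that $u_k$ converges in measure on a nonempty open subset of $U$. Then $(u_k)$ is relatively compact in $L^r(U;\Rn)$ for all $1\le r<\frac n{n-1}$.
\end{lemma}

\begin{proof}
Take a star-shaped piece $U'$ that meets the given open set. The integral operator in (R2) is compact from $L^1(U')$ to $L^r(U')$: cutting off the kernel near the diagonal changes the operator little in norm, and leaves a smooth kernel. So, along a subsequence, $u_k-\pi_k$ converges in $L^r(U')$ for some polynomials $\pi_k$ of bounded degree, and $\pi_k$ converges pointwise on a set of positive measure. This set contains finitely many points at which the values determine such a polynomial. Hence $\pi_k$ converges uniformly on $U'$, and $u_k$ converges in $L^r(U')$. Now repeat the argument on the pieces that meet $U'$, and so on.
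\end{proof}

Every bounded connected Lipschitz set is a union of this kind \cite[Section~1.1]{Maz}.

\begin{lemma}\label{lem:second}
Let $\A$ be $\R$-elliptic and $u\in L^1_{\rm loc}(U;\Rn)$, and suppose that $\A u$ is a Radon measure in $U$. For every $B\Subset U$ and $\xi\in\Sn$,
\[
\int_B|u(x+h\xi)-2u(x)+u(x-h\xi)|\dx=O(h)\qquad\text{as }h\to0^+ .
\]
\end{lemma}

\begin{proof}
After multiplying by a cut-off function, we may assume that $u$ has compact support and that $\A u$ is a finite measure on $\Rn$. Write $\Delta_h$ for the second difference in the statement. The function $\Delta_1\mathcal K$ is locally integrable and is $O(|x|^{-n-1})$ at infinity, so it is integrable. By homogeneity, $\|\Delta_h\mathcal K\|_{L^1}=h\|\Delta_1\mathcal K\|_{L^1}$. Applying (R1) to mollifications of $u$, we get $\|\Delta_hu\|_{L^1}\le h\|\Delta_1\mathcal K\|_{L^1}|\A u|(\Rn)$.
\end{proof}

\medskip
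\paragraph{\bf Averages and Lipschitz boundaries.}
The remaining lemmas are used for the upper bound. The first says that averaging over balls of variable radius does not bring in the skew part of the gradient.

\begin{lemma}\label{lem:avg}
Let $w\colon\Rn\to\Rn$ be Lipschitz and let $\sigma\colon\Rn\to(0,\infty)$ be $1$-Lipschitz. Then $w_\sigma(x):=\fint_{B_{\sigma(x)}(x)}w$ is Lipschitz, and
\[
|e(w_\sigma)(x)|\le C(n)\fint_{B_{\sigma(x)}(x)}|e(w)|\qquad\text{for a.e.\ }x .
\]
\end{lemma}

\begin{proof}
The map $m(x,r):=\fint_{B_1}w(x+rs)\dd s$ is Lipschitz and $C^1$ for $r>0$. We claim that
\begin{equation}\label{eq:radial}
\partial_rm(x,r)=\fint_{B_1}\nabla w(x+rs)\,s\dd s=\fint_{B_1}\big(2e(w)-(\operatorname{div}w)\,\mathrm{Id}\big)(x+rs)\,s\dd s .
\end{equation}
This amounts to $\int_{B_1}\sum_j\partial_iw_j(x+rs)s_j\dd s=\int_{B_1}\operatorname{div}w(x+rs)s_i\dd s$ for each $i$. To check it we may take $w$ smooth. Since $s$ is the gradient of $\frac12(|s|^2-1)$, which vanishes on $\partial B_1$, both sides equal $\frac r2\int_{B_1}(1-|s|^2)\,\partial_i\operatorname{div}w(x+rs)\dd s$.

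By the chain rule, $e(w_\sigma)(x)=\fint_{B_{\sigma(x)}(x)}e(w)+\partial_rm(x,\sigma(x))\odot\nabla\sigma(x)$ for a.e.\ $x$. The estimate follows, because $\operatorname{div}w$ is the trace of $e(w)$.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $E,U\subset\Rn$ be bounded open sets such that $E$ is a Lipschitz epigraph near each point of $\Sigma:=U\cap\partial E$. Let $d$ be the signed distance from $\partial E$, positive in $E$, and let $\nu$ be the inner normal. Let $\Psi$ be a bounded Borel function with compact support in $U\times\R\times\overline{B_1}$. Suppose that, for $\hn$-a.e.\ $x\in\Sigma$ and a.e.\ $t$, $\Psi$ is continuous at $(x,t,\nu(x))$. Then
\[
\lim_{\e\to0}\frac1\e\int_U\Psi\Big(x,\frac d\e,\nabla d\Big)\dx=\int_\Sigma\int_\R\Psi(x,t,\nu)\dd t\dH .
\]
\end{lemma}

\begin{proof}
By a partition of unity we may work in a chart where $E=\{x_n>\ell(x')\}$. Write $x=x_0+\e s\,e_n$ with $x_0=(x',\ell(x'))$, so that $\e^{-1}\dx=\mathrm dx'\dd s$. As $|d(x)|\ge c\e|s|$, only a bounded range of $s$ contributes.

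Suppose that $\ell$ is differentiable at $x'$ and $s\ne0$, and let $x_\e$ be a point of $\partial E$ nearest to $x$. Then $(x_\e-x_0)/\e$ tends to the projection of $se_n$ onto the tangent plane. Hence $d(x)/\e\to s\nu_n(x_0)$. Also $\nabla d(x)=(x-x_\e)/d(x)$ wherever the gradient exists, and this tends to $\nu(x_0)$. We conclude by dominated convergence along any sequence $\e\to0$, substituting $t=s\nu_n$ and using $\mathrm dx'=\nu_n\dH$.
\end{proof}

\begin{lemma}\label{lem:field}
Let $K_N\subset\don$ be compact. There is $X\in C^\infty_c(\Rn;\Rn)$ such that, for all small $t>0$,
\[
\dist(x+tX(x),\Omega)\ge t\quad\text{for }x\in\dod,\qquad\dist(x+tX(x),K_N)\ge t\quad\text{for }x\in\Omega .
\]
\end{lemma}

\begin{proof}
Patch together the vertical directions of finitely many boundary charts. This gives a smooth field $X_0$ with $X_0\cdot\nu_{\dom}\ge c$ a.e.\ on $\dom$, where $\nu_{\dom}$ is the outer normal. In a small chart where $\Omega=\{F<0\}$, with $F(x)=x_n-\ell(x')$, continuity of $X_0$ gives $\nabla F(x)\cdot X_0(y)\ge c/2$ for a.e.\ $x$ and all $y$. So $F$ increases at rate at least $c/2$ along segments in the direction $X_0(y)$. Moreover $|F|$ is comparable to the distance from $\dom$. The compact sets $\overline{\dod}$ and $K_N$ are disjoint, so we can take $X=\beta X_0$, where $\beta\in C_c^\infty(\Rn)$ equals a large constant near $\overline{\dod}$ and its negative near $K_N$.
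\end{proof}

\section{$\Gamma$-$\liminf$ inequality}\label{sec:inf}

Take a ball $B_R\supset\overline\Omega$ and set $\Omega':=B_R\sm(\dom\sm\dod)$. We extend displacements by $u_0$ and phase fields by $1$ outside $\Omega$. Pairs with finite energy $D_\e$ then become Sobolev functions on the open set $\Omega'$. The two surface integrals in $D$ merge into one integral over the jump set of $u$ in $\Omega'$, which in this section we denote by $J_u$.

Let $u_k\to u$ and $v_k\to v$ in measure, and let $\e_k\to0$. We may assume that $D_{\e_k}(u_k,v_k)\le M$ and that these energies converge. Fix $\lambda\in(0,1)$ and put
\begin{gather*}
Z_k:=\{v_k\le\lambda\},\qquad G_k:=e(u_k)\chi_{\Omega'\sm Z_k},\qquad\phi(t):=(q')^{1/q'}(\gamma q)^{1/q}\int_\lambda^{\max\{t,\lambda\}}\psi^{1/q'},\\
a_\lambda:=2\phi(1),\qquad b_\lambda:=p^{1/p}(p')^{1/p'}\psi(\lambda)^{1/p'} .
\end{gather*}
Apply Young's inequality to $\psi(v_k)/\e_k+\gamma\e_k^{q-1}|\nabla v_k|^q$ outside $Z_k$, and to $\psi(v_k)/\e_k+\e_k^{p-1}f(\A u_k)$ in $Z_k$. This gives
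\begin{equation}\label{eq:split}
D_{\e_k}(u_k,v_k)\ge\int_\Omega v_kW(G_k)\dx+\int_{\Omega'}|\nabla\phi(v_k)|\dx+b_\lambda\int_{Z_k}f(\A u_k)^{1/p}\dx .
\end{equation}
Consequently $G_k$ is bounded in $L^p(\Omega')$ and $\A u_k$ is bounded in $L^1(\Omega')$. With $\lambda=\frac12$, the same computation proves the first bound in \eqref{eq:sublevel}; the other two assertions there are immediate.

Since $\Ln(Z_k)\le M\e_k/\psi(\lambda)\to0$ for every $\lambda$, we have $v=1$ a.e. By Lemma~\ref{lem:comp}, $u_k\to u$ in $L^1(\Omega)$, and hence in $L^1(\Omega')$. In particular the distribution $\A u$ is a finite measure on $\Omega'$. Passing to a subsequence, we assume that $u_k\to u$ and $v_k\to1$ a.e., that $G_k\weak G$ in $L^p(\Omega')$, and that $|\nabla\phi(v_k)|\Ln$ converges weakly$^*$ in $\Omega'$ to a measure $\mu$.

\medskip
\paragraph{\bf Step 1: the slices.}
Fix $\xi\in\Sn$. For a.e.\ $y\in\xi^\perp$, the slices $z_k:=(\widehat u_k)^\xi_y$ and the restrictions of $v_k$ are Sobolev functions on $I:=(\Omega')^\xi_y$. They converge a.e.\ to $z:=\widehat u^\xi_y$ and to $1$, respectively. Set
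\[
m_k(y):=\int_I\big(|G_k\xi\cdot\xi|^p+|\phi(v_k)'|\big)\dd t,\qquad\text{so that}\quad\int_{\xi^\perp}m_k\dd y\le C .
\]
Consider any subsequence along which $m_k(y)$ is bounded. We claim that $z$ is locally $W^{1,p}$ outside a finite set and that, along this subsequence,
\begin{equation}\label{eq:1d}
G_k\xi\cdot\xi\weak z'\ \text{ in }L^p(I),\qquad a_\lambda\,\#(J_z\cap I')\le\liminf_k\int_{I'}|\phi(v_k)'|\dd t\quad\text{for open }I'\subset I .
\end{equation}

It is enough to prove this for a further subsequence. So assume that the sets $\{v_k\le\lambda\}$ converge in $I$, in the sense of Kuratowski, to a set $P$. Each $t\in P$ is a limit of points where $\phi(v_k)=0$. On both sides of $t$ there are arbitrarily close points where $\phi(v_k)\to\phi(1)$. Hence the inequality in \eqref{eq:1d} holds with $P$ in place of $J_z$, and $P$ is finite. On an interval compactly contained in $I\sm P$ we eventually have $v_k>\lambda$, so $z_k'=G_k\xi\cdot\xi$ is bounded in $L^p$ there, and $z_k\weak z$ in $W^{1,p}$. Thus $J_z\subset P$, and the claim is proved.

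By Fatou's lemma $\liminf_km_k$ is integrable. The claim therefore applies for a.e.\ $y$. It shows that $z\in SBV_{\rm loc}(I)$ and that
\begin{equation}\label{eq:ac}
\int_{\xi^\perp}\int_I|z'|^p\dd t\dd y\le\int_{\xi^\perp}\liminf_km_k\dd y<\infty .
\end{equation}

\medskip
\paragraph{\bf Step 2: $u$ is locally $SBD$.}
Let $B\Subset\Omega'$ be a ball. If $z$ jumps at $t_0$, then $|z(t+h)-2z(t)+z(t-h)|$ tends to $|[z](t_0)|$ as $h\to0$, uniformly for $0<|t-t_0|<h$. Hence
\begin{equation}\label{eq:jumps}
2\sum_{t\in J_z\cap B^\xi_y}|[z](t)|\le\liminf_{h\to0^+}\frac1h\int_{B^\xi_y}|z(t+h)-2z(t)+z(t-h)|\dd t .
\end{equation}
By Fatou's lemma and Lemma~\ref{lem:second}, the left-hand side is integrable in $y$. Together with \eqref{eq:ac} and Proposition~\ref{prop:slice}, this shows that $u\in SBD(B)$. It also follows from \eqref{eq:ac} that $e(u)\in L^p(\Omega')$.

\medskip
\paragraph{\bf Step 3: the bulk term.}
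We show that $G=e(u)$. Given $\zeta\in C_c(\Omega')$, let
\[
F_k(y):=\int_I\zeta\,(G_k-e(u))\xi\cdot\xi\dd t .
\]
By \eqref{eq:1d}, $F_k\chi_{\{m_k\le L\}}\to0$ a.e.\ for every $L$, while $\hn(\{m_k>L\})\le C/L$. So $F_k\to0$ in measure. These functions are bounded in $L^p$ and supported in a fixed bounded set, hence $\int F_k\dd y\to0$. As $\zeta$ and $\xi$ are arbitrary, $G=e(u)$.

By Egorov's theorem, $v_k\to1$ uniformly outside sets of arbitrarily small measure. Since $W$ is convex and nonnegative, we obtain
\begin{equation}\label{eq:lb1}
\int_\Omega W(e(u))\dx\le\liminf_k\int_\Omega v_kW(G_k)\dx .
\end{equation}

\medskip
\paragraph{\bf Step 4: the two surface terms.}
Let $U\Subset\Omega'$ be open and $\delta>0$. By \eqref{eq:1d}, for a.e.\ $y$,
\[
a_\lambda\,\#(J_z\cap U^\xi_y)\le\liminf_k\Big(\int_{U^\xi_y}|\phi(v_k)'|\dd t+\delta\,m_k(y)\Big).
\]
Integrate in $y$, use Fatou's lemma and \eqref{eq:area}, and let $\delta\to0$. The result is
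\[
a_\lambda\int_{J^\xi_u\cap U}|\nu_u\cdot\xi|\dH\le\mu(\overline U).
\]
Letting $U$ shrink to arbitrary compact sets, we find $\mu\ge a_\lambda\chi_{J_u^\xi}|\nu_u\cdot\xi|\,\hn\mres J_u$. The supremum of $\chi_{J_u^\xi}|\nu_u\cdot\xi|$ over a countable dense set of directions is $1$ on $J_u$. Therefore
\begin{equation}\label{eq:lb2}
a_\lambda\hn(J_u)\le\mu(\Omega')\le\liminf_k\int_{\Omega'}|\nabla\phi(v_k)|\dx .
\end{equation}

Next, by Steps 2 and 3, in the sense of distributions in $\Omega'$,
\[
\chi_{Z_k}\A u_k=\A u_k-AG_k\ \longrightarrow\ A\big(\E u-e(u)\Ln\big)=[u]\oa\nu_u\,\hn\mres J_u .
\]
The total variation with respect to the norm $|\cdot|_f$ is lower semicontinuous, so
\begin{equation}\label{eq:lb3}
\int_{J_u}|[u]\oa\nu_u|_f\dH\le\liminf_k\int_{Z_k}|\A u_k|_f\dx=\liminf_k\int_{Z_k}f(\A u_k)^{1/p}\dx .
\end{equation}
The equality follows from \eqref{eq:asym}, because $\A u_k$ is bounded in $L^1$ and $\Ln(Z_k)\to0$.

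By \eqref{eq:lb2}, \eqref{eq:lb3} and ellipticity, $\hn(J_u)<\infty$ and $[u]\in L^1(J_u)$. Hence $u\in SBD^p(\Omega)$. Inserting \eqref{eq:lb1}--\eqref{eq:lb3} in \eqref{eq:split} and letting $\lambda\to0$, we conclude that
\[
D(u,v)\le\liminf_kD_{\e_k}(u_k,v_k).
\]

\medskip
\paragraph{\bf Compactness.}
Quasi-minimisers $(u_k,v_k)$ have bounded energy, by comparison with $(u_0,1)$. So $v_k\to1$ in measure and $\A u_k$ is bounded in $L^1(\Omega')$. For each component $\Omega_j$, take a ball $B\subset\Omega'$ centred on $\dod\cap\partial\Omega_j$. On the open set $B\sm\overline\Omega$ we have $u_k=u_0$, so Lemma~\ref{lem:comp} applies in $\Omega_j\cup B$. Thus a subsequence of $u_k$ converges in $L^r(\Omega;\Rn)$ for all $r<\frac n{n-1}$. Once the $\Gamma$-$\limsup$ inequality is proved, the limit minimises $D$ by the fundamental theorem of $\Gamma$-convergence.

\begin{remark}
Inequality \eqref{eq:jumps} holds for every $z\in BV_{\rm loc}$, and Lemma~\ref{lem:second} needs only $\R$-ellipticity. Suppose that $\A$ is $\R$-elliptic, that $u\in L^1(U;\Rn)$ belongs to the space $GBD(U)$ of \cite{DM}, and that $\A u$ is a finite measure. The definition of $GBD$ bounds the diffuse part of the derivatives of the slices, so Step~2 gives $u\in BD_{\rm loc}(U)$. Ellipticity bounds the jump part of $\E u$ by $C|\A u|$, whence $u\in BD(U)$. This recovers \cite[Theorem~2.9]{CC}, and includes the planar deviator, left open in \cite[Remark~2.10]{CC}. We do not claim Theorem~\ref{thm:main} for that operator, since Lemma~\ref{lem:comp} uses $\C$-ellipticity.
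\end{remark}

\section{$\Gamma$-$\limsup$ inequality}\label{sec:sup}

We first regularise a function whose jump is small in $L^1$, and whose jump set is small outside a given set $\Gamma$. Nothing is assumed about the size of the jump set within $\Gamma$.

\begin{proposition}\label{prop:rem}
Let $z\in SBD^p(\Rn)$ vanish outside $\Omega$, let $\Gamma\subset\Rn$ be compact, and let $\kappa>0$ satisfy
\[
\int_{J_z}|[z]|\dH+\hn(J_z\sm\Gamma)\le\kappa .
\]
For all small $h>0$ there are a set $O_h\subset(\Omega)_{3h}$ and a Lipschitz map $z_h$, vanishing outside $(\Omega)_{3h}$, such that:
\begin{itemize}
\item[(i)] $\Ln\big((O_h)_{th}\big)\le Ct^n\kappa h$ for all $t\ge1$;
\item[(ii)] $h^{p-1}\int_{\Rn}|e(z_h)|^p\dx\le C\kappa$;
\item[(iii)] as $h\to0$, $z_h\to z$ in measure and $\int_{\Rn\sm(O_h\cup(\Gamma)_{2h})}|e(z_h)-e(z)|^p\dx\to0$.
\end{itemize}
The constant $C$ depends only on $n$, $p$ and $\Omega$.
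\end{proposition}

\begin{proof}
\emph{Step 1: interpolation.}
Fix a periodic triangulation of $\Rn$ whose vertices form a lattice and whose simplices have diameter less than $1$, for instance the Freudenthal triangulation of $(2n)^{-1}\mathbb Z^n$. Translate it by a vector chosen uniformly at random in a period cell, and dilate it by $h$. Let $y_h$ be the piecewise affine interpolant of $z$ on this mesh. It is Lipschitz and vanishes outside $(\Omega)_h$.

The edges have the form $[x,x+h\xi]$, with $\xi$ in a fixed finite set. By Proposition~\ref{prop:slice}, almost surely, for every simplex and each of its edges,
\begin{equation}\label{eq:edge}
e(y_h)\xi\cdot\xi=\frac{(z(x+h\xi)-z(x))\cdot\xi}h=\int_0^1e(z)(x+th\xi)\xi\cdot\xi\dd t+j(x,\xi),
\end{equation}
where $|j(x,\xi)|\le h^{-1}\sum_{J_z\cap[x,x+h\xi]}|[z]|$. The map sending a symmetric matrix to the values of its quadratic form on the $n(n+1)/2$ edges of a simplex is a linear isomorphism. The two terms on the right of \eqref{eq:edge} thus define a decomposition
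\[
e(y_h)=M_h+R_h
\]
into symmetric matrices that are constant on each simplex. Here $R_h=0$ on simplices whose edges miss $J_z$. Let $N_h$ be the union of the simplices with an edge meeting $J_z\sm\Gamma$.

For Borel $g\ge0$, the expectation of $h^n\sum_{\text{vertices}}g(x)$ is $C\int g\dx$. Using \eqref{eq:area}, we get
\begin{align*}
\mathbb E\,\|R_h\|_{L^1}&\le C\sum_\xi\int_{\Rn}|j(x,\xi)|\dx\le C\kappa,\\
\mathbb E\,\Ln(N_h)&\le C\sum_\xi\int_{\Rn}\#\big((J_z\sm\Gamma)\cap[x,x+h\xi]\big)\dx\le C\kappa h .
\end{align*}
At a point $x_1$ of a simplex, $|M_h-e(z)(x_1)|^p$ is at most $C$ times the sum over the edges of $\int_0^1|e(z)(x+th\xi)-e(z)(x_1)|^p\dd t$. Likewise $|y_h(x_1)-z(x_1)|$ is at most the sum over the vertices of $|z(x)-z(x_1)|$. Integrating and taking expectations,
\begin{align*}
\mathbb E\,\|M_h-e(z)\|_{L^p}^p&\le C\sup_{|s|\le h}\|e(z)(\cdot+s)-e(z)\|^p_{L^p},\\
\mathbb E\,\|y_h-z\|_{L^1}&\le C\sup_{|s|\le h}\|z(\cdot+s)-z\|_{L^1}.
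\end{align*}
By Markov's inequality we can fix, for each $h$, a translation for which all four bounds hold with $5C$ in place of $C$. In particular $M_h\to e(z)$ in $L^p$ and $y_h\to z$ in $L^1$.

\smallskip
\emph{Step 2: the exceptional set.}
Put $H:=|R_h|+h^{-1}\chi_{N_h}+h^{p-1}|M_h|^p$. For small $h$ we have
\[
\|H\|_{L^1}\le C\kappa,\qquad|e(y_h)|\le H+h^{-1}.
\]
Call an open ball \emph{heavy} if its radius is at least $h$ and the mean of $H$ on it exceeds $c_0/h$. We take $c_0=c_0(n)>0$ so small that any ball of radius $2h$ containing a simplex of $N_h$ is heavy. Let $O$ be the union of the heavy balls, and set $O_h:=O\cap(\Omega)_{3h}$.

Heavy balls have bounded radii, so Vitali's lemma gives disjoint heavy balls $B_i$ with $O\subset\bigcup_i5B_i$. Then $(O)_{th}\subset\bigcup_i(5+t)B_i$, and $\sum_i\Ln(B_i)\le h\|H\|_{L^1}/c_0$. This proves (i).

\smallskip
\emph{Step 3: averaging.}
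Define
\[
\sigma(x):=h+\dist(x,\Rn\sm O),\qquad Y(x):=\fint_{B_{\sigma(x)}(x)}y_h,\qquad\zeta(x):=\min\Big\{1,\frac{\dist(x,\Rn\sm(\Omega)_{3h})}{\sigma(x)}\Big\},
\]
and $z_h:=\zeta Y$. This map is Lipschitz and vanishes outside $(\Omega)_{3h}$. A ball $B_r(x)$ with $r\ge\sigma(x)$ meets $\Rn\sm O$, so it is not heavy. Thus
\begin{equation}\label{eq:light}
\fint_{B_r(x)}H\le\frac{c_0}h,\qquad\fint_{B_r(x)}|e(y_h)|\le\frac Ch\qquad\text{for all $x$ and all }r\ge\sigma(x),
\end{equation}
and Lemma~\ref{lem:avg} gives $|e(Y)|\le C/h$.

Suppose that $\zeta(x)<1$. Then $B_{\sigma(x)}(x)$ contains a point outside $\Omega$. Since $\Omega$ is bounded and Lipschitz, there is $\Lambda=\Lambda(\Omega)$ such that $B_{\Lambda\sigma(x)}(x)\sm\Omega$ contains a ball of radius $2\sigma(x)$. As $\sigma\ge h$, the function $y_h$ vanishes on the concentric ball of radius $\sigma(x)$. By \eqref{eq:KP} and \eqref{eq:light}, $|Y(x)|\le C\sigma(x)/h$. Moreover $|\nabla\zeta|\le2/\sigma$ a.e., and $\nabla\zeta=0$ a.e.\ on $\{\zeta=1\}$. Hence
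\begin{equation}\label{eq:Linf}
|e(z_h)|=|\zeta e(Y)+Y\odot\nabla\zeta|\le C/h\qquad\text{a.e.}
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
Write $\langle g\rangle(x):=\fint_{B_h(x)}g$. Outside $O$ we have $\sigma=h$, and there $\zeta=1$ at all points of $(\Omega)_{2h}$. Also $\langle y_h\rangle=0$ outside $(\Omega)_{2h}$. It follows that
\begin{equation}\label{eq:off}
z_h=\langle y_h\rangle,\qquad e(z_h)=\langle M_h\rangle+\langle R_h\rangle\qquad\text{a.e.\ outside }O_h .
\end{equation}
On $(\Omega)_{3h}\sm O$ we have $|\langle R_h\rangle|\le c_0/h$ by \eqref{eq:light}. With Jensen's inequality, this gives $h^{p-1}|e(z_h)|^p\le C\langle H\rangle$ there. On $O_h$ we use \eqref{eq:Linf} and (i). This proves (ii).

If $\langle R_h\rangle(x)\ne0$, then $B_{2h}(x)$ contains a simplex with an edge meeting $J_z\subset\overline\Omega$. Either that edge meets $\Gamma$, and $x\in(\Gamma)_{2h}$, or the simplex belongs to $N_h$, and $x\in O_h$. So $\langle R_h\rangle=0$ outside $O_h\cup(\Gamma)_{2h}$. Now (iii) follows from \eqref{eq:off}, because $\langle M_h\rangle\to e(z)$ in $L^p$, $\langle y_h\rangle\to z$ in $L^1$, and $\Ln(O_h)\to0$.
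\end{proof}

We now fix $u\in SBD^p(\Omega)$ and $\delta,\kappa\in(0,1)$. We shall construct admissible pairs $(u_\e,v_\e)$ converging in measure to $(u,1)$ such that
\begin{equation}\label{eq:goal}
\limsup_{\e\to0}D_\e(u_\e,v_\e)\le D(u,1)+C\delta+C_\delta\,\kappa^{1/p}.
\end{equation}
Here $C$ is independent of $\delta$ and $\kappa$, and $C_\delta$ is independent of $\kappa$. Letting $\kappa\to0$ and then $\delta\to0$ gives the $\Gamma$-$\limsup$ inequality. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\e\to0$, with all other choices fixed.

\medskip
\paragraph{\bf Splitting off the jump.}
Adding to $u_0$ a function in $C^\infty_c(\Rn\sm\overline{\dod};\Rn)$ changes neither $D_\e$ nor $D$. We may therefore assume that $\int_{\don}|\tr(u-u_0)|\dH<\kappa$. Choose a compact set $K_N\subset\don$ with $\hn(\don\sm K_N)<\kappa$. Extend $u$ by $u_0$ to $\Rn$, and let $S:=J_u\cap(\Omega\cup\dod)$. This is the set which carries the surface energy in $D$.

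By rectifiability there are disjoint compact sets $K_0\subset S\cap\dod$ and $K_1,\dots,K_m\subset S\cap\Omega$, each $K_i$ with $i\ge1$ lying in a $C^1$ graph, whose union $K$ satisfies
\[
\int_{S\sm K}(1+|[u]|)\dH<\kappa .
\]
Take bounded open sets $U_i\supset K_i$ with disjoint closures, such that $U_0\cap\dom\subset\dod$ and $U_i\subset\Omega$ for $i\ge1$. Let $E\subset\Omega$ be the union of $U_0\cap\Omega$ and of the parts of $U_1,\dots,U_m$ above the respective graphs. Put $U:=\bigcup_iU_i$, and define $\Sigma$, $d$ and $\nu$ as in Lemma~\ref{lem:tube}. Then $K\subset\Sigma$. Taking the $U_i$ small enough, we have $\hn(\Sigma\sm K)<\kappa$.

Orient the jumps on $\Sigma$ by $\nu$, and choose $g\in C^\infty_c(U;\Rn)$ with $\int_\Sigma|g-[u]\chi_K|\dH<\kappa$. Set
\[
w:=g\chi_E,\qquad z:=u-u_0-w,\qquad\Gamma:=K\cup K_N .
\]
The function $z\in SBD^p(\Rn)$ vanishes outside $\Omega$. Up to a null set, its jump set lies in $S\cup\Sigma\cup\don$. By the choices above,
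\[
\int_{J_z}|[z]|\dH\le3\kappa,\qquad\hn(J_z\sm\Gamma)\le3\kappa .
\]
Let $z_h$ and $O_h$ be given by Proposition~\ref{prop:rem}, with $6\kappa$ in place of $\kappa$ and with
\[
h:=\delta\e .
\]

\medskip
\paragraph{\bf The profiles.}
For $\delta'>0$, solve $\gamma q\,(V')^q=q'(\psi(V)+\delta')$ with $V(0)=0$, until $V$ reaches $1$. Extend $V$ by constants on both sides. The equality case of Young's inequality gives
\[
\int_0^\infty\big(\psi(V)+\gamma|V'|^q\big)\le(q')^{1/q'}(\gamma q)^{1/q}\int_0^1(\psi+\delta')^{1/q'}.
\]
Taking $\delta'$ small, we obtain a Lipschitz, piecewise $C^1$ function $V\colon\R\to[0,1]$ and a number $T\ge1$, independent of $\kappa$, such that
\begin{equation}\label{eq:V}
V=0\text{ on }(-\infty,0],\qquad V=1\text{ on }[T,\infty),\qquad2\int_0^\infty\big(\psi(V)+\gamma|V'|^q\big)\le a+\delta .
\end{equation}

Next we choose the half-width $\e\rho$ of the layer in which the jump is spread. For $\alpha>0$, the minimum over $s>0$ of $s^{1-p}\alpha^p+s\psi(0)$ is $b\alpha$. It is attained at $s=2c_1\alpha$, with $c_1$ depending only on $p$ and $\psi(0)$. Approximate $c_1|g\oa\nu|_f+2\delta$, boundedly and a.e.\ on $\Sigma$, by smooth functions on $\Rn$ that are at least $2\delta$ and constant near infinity. By dominated convergence, one of them, $\rho$, satisfies
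\begin{equation}\label{eq:rho}
\begin{split}
\int_\Sigma\Big[a+\delta+(2\rho)^{1-p}|g\oa\nu|_f^p+2\rho\psi(0)\Big]\dH&\le\int_\Sigma\big[a+b|g\oa\nu|_f\big]\dH+C\delta\\
&\le\int_S\big[a+b|[u]\oa\nu_u|_f\big]\dH+C(\delta+\kappa).
\end{split}
\end{equation}

\medskip
\paragraph{\bf The recovery sequence.}
Let $\theta(t):=\max\{0,\min\{1,\frac{1+t}2\}\}$. Let $\tau\in C^\infty_c(U;[0,1])$ equal $1$ near $K\cup\supp g$. On $\Rn$ define the Lipschitz functions
\begin{gather*}
w_\e:=g\,\theta\Big(\frac d{\e\rho}\Big),\qquad v^1_\e:=\max\Big\{1-\tau,\,V\Big(\frac{|d|}\e-\rho\Big)\Big\},\qquad v^2_\e:=V\Big(\frac{\dist(\cdot,O_h)}\e\Big),\\
\bar u_\e:=w_\e+z_h,\qquad\bar v_\e:=\min\{v^1_\e,v^2_\e\},
\end{gather*}
with $v^2_\e:=1$ if $O_h$ is empty. Then $\bar u_\e\to u-u_0$ in measure. Outside $(\Omega)_{L\e}$, where $L:=T+3+\max\rho$, we have $\bar u_\e=0$ and $\bar v_\e=1$.

Since $\rho\ge2\delta$, for small $\e$ the function $\bar v_\e$ vanishes on $(K)_{2h}$. It also vanishes on $O_h$ and on $\{w_\e\ne w\}$. So Proposition~\ref{prop:rem}(iii) gives
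\begin{equation}\label{eq:good}
\int_{\{\bar v_\e>0\}\sm(K_N)_{2h}}|e(u_0)+e(\bar u_\e)-e(u)|^p\dx\to0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:layer}
e(w_\e)=\frac{g\odot\nabla d}{2\e\rho}\,\chi_{\{|d|<\e\rho\}}+O(1)\quad\text{uniformly},\qquad\e^{p-1}\int_{\Rn}|e(z_h)|^p\dx\le C\delta^{1-p}\kappa .
\end{equation}
By Lemma~\ref{lem:tube}, the layer $\{|d|<\e\rho\}\cap\supp g$ has volume $O(\e)$. Hence $\|e(\bar u_\e)\|_{L^p}^p=O(\e^{1-p})$, and Korn's inequality yields
\begin{equation}\label{eq:korn}
\e\,\|\nabla\bar u_\e\|_{L^p}=O(\e^{1/p}).
\end{equation}

Let $X$ be the field of Lemma~\ref{lem:field} and put $\Phi_\e(x):=x+L\e X(x)$. For small $\e$ this is a diffeomorphism of $\Rn$, with $\nabla\Phi_\e=\mathrm{Id}+O(\e)$. On $\Omega$ we set
\[
u_\e:=u_0+\bar u_\e\circ\Phi_\e,\qquad v_\e:=\bar v_\e\circ\Phi_\e .
\]
Since $\Phi_\e$ maps $\dod$ outside $(\Omega)_{L\e}$, this pair satisfies the boundary conditions. It converges in measure to $(u,1)$. The set $\Omega_\e:=\Phi_\e(\Omega)$ lies within distance $O(\e)$ of $\Omega$, and it misses $(K_N)_{2h}$ because $2h\le L\e$.

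\medskip
\paragraph{\bf The energy.}
Let $e_\e:=e(u_\e)\circ\Phi_\e^{-1}$ on $\Omega_\e$. We have $e(u_0)\circ\Phi_\e^{-1}\to e(u_0)$ in $L^p$. By the chain rule and \eqref{eq:korn},
\begin{equation}\label{eq:transport}
\|e_\e-e(u_0)-e(\bar u_\e)\|_{L^p(\Omega_\e)}\to0 .
\end{equation}
A change of variables gives $D_\e(u_\e,v_\e)\le(1+O(\e))(I_1+I_2+I_3+I_4)$, where
\begin{align*}
I_1&:=\int_{\Omega_\e}\bar v_\e W(e_\e)\dx,&I_2&:=\eta_\e\int_{\Omega_\e}f(e_\e-Ae_\e)\dx,\\
I_3&:=\e^{p-1}\int_{\Omega_\e}f(Ae_\e)\dx,&I_4&:=\int_{\Rn}\Big[\frac{\psi(\bar v_\e)}\e+\gamma\e^{q-1}|\nabla\bar v_\e|^q\Big]\dx .
\end{align*}

By \eqref{eq:good} and \eqref{eq:transport}, the $L^p$ norm of $e_\e-e(u)$ on $\Omega_\e\cap\{\bar v_\e>0\}$ tends to zero. As $W$ is continuous with $p$-growth and $\Ln(\Omega_\e\sm\Omega)\to0$, we get
\[
\limsup_{\e\to0}I_1\le\int_\Omega W(e(u))\dx .
\]
Since $\|e_\e\|^p_{L^p}=O(\e^{1-p})$, we have $I_2=O(\eta_\e\e^{1-p})\to0$.

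The same bound and \eqref{eq:asym} give $I_3=\e^{p-1}\int_{\Omega_\e}|Ae_\e|_f^p\dx+o(1)$. By Lemma~\ref{lem:tube},
\[
\e^{p-1}\int_{\{|d|<\e\rho\}}\Big|\frac{g\oa\nabla d}{2\e\rho}\Big|_f^p\dx\ \longrightarrow\ Q:=\int_\Sigma(2\rho)^{1-p}|g\oa\nu|_f^p\dH ,
\]
and $Q\le C$ by \eqref{eq:rho}. So Minkowski's inequality, \eqref{eq:layer} and \eqref{eq:transport} yield
\[
\limsup_{\e\to0}I_3\le\big(Q^{1/p}+C(\delta^{1-p}\kappa)^{1/p}\big)^p\le Q+C_\delta\,\kappa^{1/p}.
\]

Finally, $I_4$ is at most the sum of the same integrals for $v^1_\e$ and for $v^2_\e$. For $v^2_\e$, the integrand is at most $C_\delta/\e$ and vanishes a.e.\ outside $(O_h)_{T\e}$. By Proposition~\ref{prop:rem}(i) with $t=T/\delta$, the integral is at most $C_\delta\kappa$. For $v^1_\e$, the integrand vanishes outside $\supp\tau$. On $\supp\tau$, evaluating $V$ and $V'$ at $|d|/\e-\rho$, we have
\[
\psi(v^1_\e)\le\psi(V),\qquad|\nabla v^1_\e|^q\le|\nabla\tau|^q+\e^{-q}(1+O(\e))\,|V'|^q .
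\]
Apply Lemma~\ref{lem:tube} to $\Psi(x,t):=\tilde\tau(x)\big(\psi(V)+\gamma|V'|^q\big)(|t|-\rho(x))$, where $\tilde\tau\in C_c(U;[0,1])$ equals $1$ on $\supp\tau$. With \eqref{eq:V}, this gives
\[
\limsup_{\e\to0}I_4\le\int_\Sigma\big[2\rho\psi(0)+a+\delta\big]\dH+C_\delta\kappa .
\]
Adding the four estimates and using \eqref{eq:rho}, we obtain \eqref{eq:goal}. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
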